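\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Pp}{\mathcal{P}_\psi}

\begin{document}

\title{Convergence of the General Slow-Roll Spectrum for Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

We determine when the general slow-roll expansion of the power spectrum
$\Pp(k)$ converges. If its source obeys $|p'/p|\le\xi$, however fast it varies,
the series converges at almost every $k$ for $\xi<3/2$, and the series for band
powers converges geometrically for $\xi<\pi/4$. Both constants are optimal. We
also give the third order term of $\ln\Pp$, and show that the logarithmic series
is asymptotic in the mean but can diverge for arbitrarily small $\xi$. For
histories with $0\le-\dot H/H^2\le\epsilon_{\max}$, convergence is uniform in
$k$ exactly when $\epsilon_{\max}<3/5$, and we give an explicit error bound.

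\end{abstract}

\section{Introduction}

Inflation \cite{inf} leaves behind a background of gravitational waves \cite{gw}
whose spectrum records the history of the expansion. This spectrum is usually
calculated with the Green's function method \cite{sg}. In the standard slow-roll
approximation, each further time derivative of the background is counted as one
order smaller. The spectra are known at third order \cite{ar} and, through a
trace expansion of Fredholm determinants, at any finite order \cite{giare}. The
general slow-roll approximation \cite{gsr} drops this hierarchy. It expands in
one function, $p'/p$, which measures the departure from de Sitter space and is
allowed to vary rapidly. The second order formula was obtained for scalar
perturbations in Ref.~\cite{cgs} and for gravitational waves in
Ref.~\cite{gong}, and it has been adapted to large features in
Refs.~\cite{dh,hu}. Miranda, Hu, He and Motohashi \cite{mhhm} gave a recursion
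for the mode function at every order, and resummed it for excitations generated
at a single epoch.

These works supply the terms of the series. To our knowledge, it has not been
determined how small $p'/p$ must be for the series to converge, or whether its
smallness alone controls the error. Error bounds exist for the uniform
approximation \cite{habib}, but that is a different scheme. The difficulty is
that the window functions oscillate without decaying inside the horizon, so even
the first order integral need not converge absolutely. A similar problem arises
for Schr\"odinger and Dirac operators with slowly decaying potentials. There the
perturbation series is known to converge at almost every energy \cite{ck}, while
resonances can occur at special energies \cite{vnw}. Convergence almost
everywhere does not justify integrating the series over $k$, which is what one
does to predict an observable.

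In this paper, we answer these questions assuming only $|p'/p|\le\xi$. Let
$p_\star$ be the value of $p$ at $-k\eta=1$, and let $P_n$ and $L_n$ be the terms
of order $n$ in $p'/p$ of $p_\star^2\Pp$ and $\ln(p_\star^2\Pp)$. On a band
$I=[k_1,k_2]$ with $0<k_1<k_2$, write $\|f\|_s^s=\int_I|f|^s\,dk/k$, where
$0<s<\infty$. We prove the following.
\begin{enumerate}
\item[(i)] If $\xi<3/2$, then $\sum_nP_n(k)=p_\star^2\Pp(k)$ for almost every
$k$. The constant $3/2$ is optimal.
\item[(ii)] The series converges in $\|\cdot\|_s$ for every such background if
and only if
\begin{equation}
\label{Rs}
\xi<R_s\equiv\min\left\{\frac32\,,\ \frac{\pi}{4s}\right\}.
\end{equation}
The error then falls geometrically, uniformly in the background. For band powers
the threshold is $R_1=\pi/4$.
\item[(iii)] The formula for $\ln\Pp$ at order $N$ has an error
$\mathcal{O}(\xi^{N+1})$ in every $\|\cdot\|_s$. Yet for every $\xi>0$ there is a
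background for which $\sum_nL_n$ diverges on an interval of $k$, and the error
of the second order formula is unbounded.
\item[(iv)] The series $\sum_nP_n$ converges uniformly in $k$ for all histories
with $0\le-\dot H/H^2\le\epsilon_{\max}$ if and only if $\epsilon_{\max}<3/5$.
\end{enumerate}
Results (i)--(iii) also hold for scalar perturbations, with $p$ replaced by
$p\dot\phi/H$. We work in linear theory, in units with $c=\hbar=8\pi G=1$.

\section{Power spectrum for gravitational waves}

We begin by writing the mode equation in a form which is linear in $p'/p$. We
then obtain the terms of the series and bound their sum.

\subsection{Preliminaries}

In the normalisation of Ref.~\cite{gong}, each polarization obeys
\begin{equation}
\frac{d}{d\eta}\left(a^2\frac{d\psi_k}{d\eta}\right)+k^2a^2\psi_k=0,
\qquad
\Pp(k)=\frac{k^3}{2\pi^2}\lim_{\eta\to0}|\psi_k|^2 .
\end{equation}
We define
\begin{equation}
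\tau=-\eta,\qquad x=k\tau,\qquad p=2\pi\tau a,\qquad g=\frac{p'}{p},
\end{equation}
where a prime denotes $d/d\ln\tau$. We assume that $\ln p$ is locally absolutely
continuous on $0<\tau<\infty$ and that $|g|\le\xi$. The source
$q=(p''-3p')/p$ used in Ref.~\cite{gong} need not be small, or even exist.

The variables $\upsilon=\sqrt{2k}\,a\psi_k$ and
$\varpi=\sqrt{2k}\,a\,d\psi_k/dx$ satisfy
\begin{equation}
\label{eom}
\frac{d\upsilon}{dx}=\varpi-\frac{1-g}{x}\,\upsilon,\qquad
\frac{d\varpi}{dx}=-\upsilon+\frac{1-g}{x}\,\varpi .
\end{equation}
The vacuum condition is $(\upsilon,\varpi)-(1,i)e^{ix}\to0$ as $x\to\infty$, and
$\Pp=\lim_{x\to0}|x\upsilon/p|^2$. For $g=0$, a fundamental matrix is
\begin{equation}
Y(x)=\begin{pmatrix}
\sin x+x^{-1}\cos x & \cos x-x^{-1}\sin x\\
\cos x & -\sin x
\end{pmatrix},
\qquad \det Y=-1 .
\end{equation}
We put $(\upsilon,\varpi)^T=i\sigma Yb$, with $\sigma=p/p_\star$ for $x<1$ and
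$\sigma=1$ for $x>1$. The vacuum condition becomes $b(\infty)=(1,-i)^T$, and
Eq.~(\ref{eom}) becomes
\begin{equation}
\label{K}
\frac{db}{dx}=\frac gx\,Kb,\qquad
K=Y^{-1}\begin{pmatrix}1&0\\0&-1\end{pmatrix}Y-\theta
=\begin{pmatrix}w-\theta&-\chi\\ 2/x-\chi&-w-\theta\end{pmatrix}.
\end{equation}
Here $\theta=\theta(1-x)$ is the step function, and
\begin{equation}
w(x)=\frac{\sin2x}{x}-\cos2x,\qquad \chi(x)=\frac{1-\cos2x}{x}-\sin2x
\end{equation}
are the window functions of Refs.~\cite{cgs,gong}. Up to the choice of basis and
normalisation, Eq.~(\ref{K}) is the Bogoliubov hierarchy of Ref.~\cite{mhhm}.

To count orders, we set $\varphi=g/\xi$, so that $|\varphi|\le1$, and replace $g$
by $\lambda\varphi$ with $\lambda$ complex. The physical value is $\lambda=\xi$.
For vectors and matrices, $\|\cdot\|$ denotes the Euclidean norm and its
operator norm.

\subsection{General slow-roll formulae to all orders}

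Let the row vector $z=(A,B)$ solve the adjoint problem
\begin{equation}
\label{adj}
\frac{dz}{dx}=-\frac{\lambda\varphi}{x}\,zK,\qquad z(0)=(1,0).
\end{equation}
We define it by iteration, $z=\sum_n\lambda^n(A_n,B_n)$, with
\begin{equation}
\label{zn}
(A_n,B_n)(x)=(-1)^n\int_{0<x_1<\dots<x_n<x}\ \prod_{j=1}^n
\frac{\varphi(x_j)\,dx_j}{x_j}\ (1,0)\,K(x_1)\cdots K(x_n).
\end{equation}

First consider $x\le1$. The Taylor series of $w-1$ and $\chi$ alternate with
decreasing terms, so
\begin{equation}
\label{small}
0\le w-1\le\tfrac23x^2,\qquad 0\le\chi\le\tfrac23x^3 .
\end{equation}
For $0<r<3/2$, define
\begin{equation}
\mu=\frac{r}{3-2r},\qquad \bar A=e^{\mu x^2},\qquad
\bar B=\tfrac23\mu x^3e^{\mu x^2}.
\end{equation}
Since $r(1+2\mu)=3\mu$ and $r\le3\mu$, these functions satisfy
\begin{equation}
x\frac{d\bar A}{dx}=r\left[\tfrac23x^2\bar A+\frac2x\bar B\right],\qquad
x\frac{d\bar B}{dx}\ge r\left[\tfrac23x^3\bar A+\left(2+\tfrac23x^2\right)\bar B\right].
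\end{equation}
By Eq.~(\ref{small}), the coefficients on the right bound the moduli of those in
Eq.~(\ref{adj}) when $|\lambda|\le r$. Induction on the number of terms
therefore gives
\begin{equation}
\label{super}
\sum_{n\ge0}r^n|A_n|\le\bar A,\qquad \sum_{n\ge0}r^n|B_n|\le\bar B
\qquad(x\le1).
\end{equation}
Thus $z(x)$ is analytic in $|\lambda|<3/2$ for $x\le1$, and hence for every
finite $x$.

For $x\ge1$ we write $z(x)=z(1)U(x)$. The propagator $U$ is entire in $\lambda$,
and $\det U=1$ because $K$ is traceless there. Suppose that $U(\infty)$ exists,
as we shall prove for almost every $k$. Then, at $\lambda=\xi<3/2$, there is a
unique vacuum solution, fixed by $b(1)=U(\infty)(1,-i)^T$. The product $zb$ does
not depend on $x$.

To evaluate this product at $x=0$, choose $d$ with $\max\{1,2\xi\}<d<3$ and let
$V=|b_1|+x^d|b_2|$. Eqs.~(\ref{K}) and (\ref{small}) give
\begin{equation}
-x\frac{dV}{dx}\le2\xi\left(x^2+x^{3-d}+x^{d-1}\right)V\qquad(x\le1).
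\end{equation}
So $V$ stays bounded as $x\to0$, and $x^3b_2\to0$. By Eq.~(\ref{super}), $b_1$
then tends to $zb=A(\infty)-iB(\infty)$. Since $xY_{11}\to1$ and
$xY_{12}=\mathcal{O}(x^3)$, we also have $x\upsilon/p\to ib_1(0)/p_\star$.
Therefore
\begin{equation}
\label{F}
p_\star^2\Pp(k)=F(k,\xi),\qquad F(k,\lambda)\equiv A(\infty)^2+B(\infty)^2,
\end{equation}
and the term of order $n$ is
\begin{equation}
\label{Pn}
P_n(k)=\xi^n\sum_{j=0}^n\left(A_jA_{n-j}+B_jB_{n-j}\right)\Big|_{x=\infty}.
\end{equation}
Another fixed evaluation point $x_\star$ would multiply $F$ by
$\exp(2\lambda\int_1^{x_\star}\varphi\,dx/x)$, which does not affect the upper
bounds below except through their constants.

To expand the logarithm, put $\rho=B/A$. Eq.~(\ref{adj}) gives, as identities of
power series in $g$,
\begin{gather}
x\frac{d\rho}{dx}=g\left[\chi+2w\rho+\left(\frac2x-\chi\right)\rho^2\right],
\qquad\rho(0)=0,\\
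\ln(p_\star^2\Pp)=-2\int_0^\infty\frac{dx}{x}\,g
\left[w-\theta+\left(\frac2x-\chi\right)\rho\right]+\ln\left[1+\rho(\infty)^2\right].
\end{gather}
In these formulae, $g$ is first set to zero beyond some large $x$, and the
cutoff is removed after the terms of each order have been collected. The first
two orders of $\rho$ are
\begin{equation}
X(x)=\int_0^x\frac{du}{u}\,g\chi\qquad\mbox{and}\qquad
2\int_0^x\frac{du}{u}\,gwX .
\end{equation}
Substituting them, and integrating by parts with $g\chi\,dx/x=dX$, we find
\begin{align}
L_1&=-2\int_0^\infty\frac{dx}{x}\,g\,(w-\theta),\\
L_2&=2X(\infty)^2-4\int_0^\infty\frac{dx}{x^2}\,gX,\label{L2}\\
L_3&=4\int_0^\infty\frac{dx}{x}\,g\,w\,X
\left[2X(\infty)-X(x)-2\int_x^\infty\frac{du}{u^2}\,g\right].\label{L3}
\end{align}
The sum $L_1+L_2$ is the main result of Ref.~\cite{gong}. Eq.~(\ref{L3}) is its
third order correction, and it needs no new window function.

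\subsection{Convergence of the series for $\Pp(k)$}
\label{conv}

We rescale $\tau$ so that $k_1=1$, and take $k\in I$ and $|\lambda|\le r$. In this
subsection, $C$ denotes constants which may depend on $r$, $s$, $k_2/k_1$ and the
exponent $\gamma$ below, but not on $\varphi$, $k$ or $\lambda$. For $x>1$ we have
$K=R+E$, where
\begin{equation}
R=\begin{pmatrix}-\cos2x&\sin2x\\ \sin2x&\cos2x\end{pmatrix},\qquad
E=\frac2x\begin{pmatrix}\sin x\\ \cos x\end{pmatrix}(\cos x,\,-\sin x).
\end{equation}
Thus $\|R\|=1$, $\|E\|=2/x$ and $\|K\|\le3$. The range $1\le x\le k$ contributes a
factor of at most $k_2^{3r}$ to $\|U\|$.

We divide the remaining range $\tau\ge1$ at the points $\tau_n=n^\gamma$, with
$\gamma\ge2$, and define
\begin{equation}
l_n=\ln\frac{\tau_{n+1}}{\tau_n}\le\frac\gamma n,\qquad
\beta_n(k)=\left|\int_{\tau_n}^{\tau_{n+1}}\frac{d\tau}{\tau}\,\varphi\,e^{2ik\tau}\right|,
\qquad S(k)=\sum_{n\ge1}\beta_n(k).
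\end{equation}
Combining such a subdivision with Plancherel's identity is a device from
spectral theory \cite{ck,remling}. Here we need it for complex $\lambda$, and with
the best exponent in the distribution of $S$.

Let $U_n$ be the propagator across the $n$th interval. As $\varphi$ is real, the
matrix $\int\varphi R\,d\tau/\tau$ over this interval has norm $\beta_n$. Bounding
the higher terms of the Dyson series with $\|K\|\le3$, we obtain
\begin{equation}
\|U_n-1\|\le|\lambda|\beta_n+2r\left(\frac1{\tau_n}-\frac1{\tau_{n+1}}\right)
+\left(e^{3rl_n}-1-3rl_n\right).
\end{equation}
The last two terms are summable, since $\sum_nl_n^2<\infty$. Across part of an
interval, the propagator differs from $1$ by at most $e^{3rl_n}-1$, which tends
to zero. Hence, if $S(k)<\infty$, $U(x)$ converges as $x\to\infty$, uniformly in
$|\lambda|\le r$, and
\begin{equation}
\label{U}
\|U(\infty)^{-1}\|=\|U(\infty)\|\le Ce^{|\lambda|S(k)} .
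\end{equation}
The equality holds for any $2\times2$ matrix of unit determinant. Eq.~(\ref{U})
is valid for every $r$. With Eq.~(\ref{super}), it shows that $F$ is analytic in
$|\lambda|<3/2$, that its Taylor coefficients are the limits in Eq.~(\ref{Pn}),
and that
\begin{equation}
\label{Fbound}
|F(k,\lambda)|\le Ce^{2|\lambda|S(k)}\qquad(|\lambda|\le r<3/2).
\end{equation}

It remains to estimate $S$, which we do in two ways. First, for a suitable phase
$\delta_n$,
\begin{equation}
\label{head}
\beta_n\le\int_{\tau_n}^{\tau_{n+1}}\frac{d\tau}{\tau}\,|\cos(2k\tau-\delta_n)|
\le\frac2\pi\,l_n+\frac1{\tau_n}.
\end{equation}
The last step is an integration by parts, using the fact that the integral of
$|\cos(2k\tau-\delta_n)|-2/\pi$ over any interval is less than $1$ in modulus.
Consequently $\sum_{n<m}\beta_n\le(2\gamma/\pi)\ln m+2$ for every integer $m\ge1$.

Second, Plancherel's identity gives
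\begin{equation}
\int_{-\infty}^\infty\beta_n^2\,dk
=\pi\int_{\tau_n}^{\tau_{n+1}}\frac{\varphi^2}{\tau^2}\,d\tau
\le\pi\gamma\,n^{-\gamma-1}.
\end{equation}
By the triangle inequality, $\|\sum_{n\ge m}\beta_n\|_2\le Cm^{(1-\gamma)/2}$. By
Chebyshev's inequality, this tail exceeds $1$ only on a set of $k\in I$ of
measure at most $Cm^{1-\gamma}$. Outside that set, $S\le(2\gamma/\pi)\ln m+3$.
For $t\ge3$ we take $m$ to be the integer part of $e^{\pi(t-3)/2\gamma}$, and
conclude that
\begin{equation}
\label{tail}
\big|\{k\in I:S(k)>t\}\big|\le
C\exp\left[-\frac\pi2\left(1-\frac1\gamma\right)t\right].
\end{equation}
After enlarging $C$, this holds for all $t\ge0$.

In particular, $S$ is finite almost everywhere. Wherever it is finite, Cauchy's
estimate and Eq.~(\ref{Fbound}) give $|P_n|\le Ce^{2rS}(\xi/r)^n$ for
$\xi<r<3/2$. Countably many bands cover all $k>0$, so this proves the
convergence stated in (i).

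Now let $\xi<r<R_s$. We can choose $\gamma$ so large that
$2sr<\frac\pi2(1-1/\gamma)$, and then Eq.~(\ref{tail}) gives $\|e^{2rS}\|_s\le C$.
Summing the bound on $P_n$, we arrive at our main estimate,
\begin{equation}
\label{main}
\left\|\,p_\star^2\Pp-\sum_{n=0}^NP_n\right\|_s
\le C\left(s,r,\frac{k_2}{k_1}\right)\frac{(\xi/r)^{N+1}}{1-\xi/r}
\qquad(\xi<r<R_s).
\end{equation}
The constant is the same for all backgrounds and all orders. Taking $s=1$, we
see that for $\xi<\pi/4$ the series may be integrated term by term against any
bounded window function on $I$.

Convergence survives features of any size, provided they last a finite time.
Suppose that $|g|\le\xi$ only outside an interval $[\tau_a,\tau_b]$, on which $g$
is integrable. We use Eq.~(\ref{super}) for $x\le\min\{1,\tau_a\}$, and keep the
intervals with $\tau_n\ge\tau_b$. The propagator in between is entire in
$\lambda$ and bounded on $|\lambda|\le r$, uniformly in $k\in I$. So (i) and
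Eq.~(\ref{main}) still hold, with $C$ now depending on the feature.

\subsection{Error of the formulae for $\ln\Pp(k)$}

The logarithm is singular at the complex zeros of $F$, so it needs a separate
argument. We take $\xi\le1/2$ and $s\ge1$, and use the bounds above with
$\gamma=2$ and $r=1$. The constants then depend only on $k_2/k_1$.

By Eq.~(\ref{Fbound}), $|F|\le C_1$ on the disc $|\lambda|\le1/(1+S)$. Since
$F(k,0)=1$, Schwarz's lemma gives $|F-1|\le1/2$, and so $|\ln F|\le1$, for
$|\lambda|\le1/[2(C_1+1)(1+S)]$. Cauchy's estimate then yields
\begin{equation}
|L_n|\le(t/2)^n,\qquad t\equiv4(C_1+1)(1+S)\,\xi .
\end{equation}
If $t\le1$, the series $\sum_nL_n$ converges, and its remainder after order $N$
is at most $t^{N+1}$.

If $t>1$, we bound the exact answer and the partial sum separately. For real
$\lambda$ we have $F=\|z(\infty)\|^2$. Eq.~(\ref{super}) with $r=1/2$ gives
$A(1)\ge2-e^{1/4}>0$, so Eqs.~(\ref{U}) and (\ref{Fbound}) imply
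\begin{equation}
\label{logbound}
|\ln F(k,\xi)|\le C+2\xi S .
\end{equation}
This is at most $C+t$, while $\sum_{n=1}^N|L_n|\le t^N$. In both cases,
therefore, the remainder is at most $Ct^{N+1}$. By Eq.~(\ref{tail}),
$\int_I(1+S)^jdk\le(Cj)^j$ for $j\ge1$. Hence
\begin{equation}
\label{logmain}
\left\|\,\ln(p_\star^2\Pp)-\sum_{n=1}^NL_n\right\|_s
\le\big[Cs(N+1)\,\xi\big]^{N+1}.
\end{equation}
The case $s<1$ follows from $s=1$ by H\"older's inequality. This proves the first
part of (iii). In particular, the formula of Ref.~\cite{gong} has an error
$\mathcal{O}(\xi^3)$ in the mean, with no assumption on $q$, and adding
Eq.~(\ref{L3}) reduces the error to $\mathcal{O}(\xi^4)$.

\section{Applications}

We now consider three classes of background. The first two show that the
thresholds in Eq.~(\ref{Rs}) cannot be raised. For the third, which covers
gravitational waves in Einstein gravity with bounded $\dot H/H^2$, we obtain an
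explicit bound at every $k$.

\subsection{Power-law inflation}
\label{power}

Let $g$ be constant, with $\varphi=\pm1$. Then $\beta_n\le C/\tau_n$, so $S$ is
finite at every $k$. The vacuum solution \cite{sl} is, up to a phase,
$\upsilon=\sqrt{\pi x/2}\,H^{(1)}_\nu(x)$ with $\nu=3/2-g$. Its limit at small
$x$ gives
\begin{equation}
\label{exact}
F(k,\lambda)=\left[2^{-\lambda\varphi}\,
\frac{\Gamma(3/2-\lambda\varphi)}{\Gamma(3/2)}\right]^2 .
\end{equation}
The nearest singularity is a double pole at $\lambda\varphi=3/2$. So $|P_n|$ is
asymptotic to a nonzero constant times $n(2\xi/3)^n$. For $\xi\ge3/2$ the terms do
not tend to zero, and the series diverges at every $k$ and in every
$\|\cdot\|_s$. This completes the proof of (i).

\subsection{Resonant background}

The threshold $\pi/4s$ is attained by a square wave in conformal time,
\begin{equation}
\label{square}
\varphi=\theta(\tau-\tau_0)\,\mathrm{sgn}\cos(2k_0\tau-\delta),
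\end{equation}
where $\tau_0\ge1$ and $k_0$ lies in the interior of $I$. This is a resonance of
von Neumann--Wigner type \cite{vnw}. The constant $2/\pi$ of Eq.~(\ref{head}) is
familiar from sharp bounds on embedded eigenvalues \cite{ae}, and the power-law
behaviour of spectral densities near such resonances is known for sinusoidal
potentials \cite{ns}. We derive here the version that we need. Since $\varphi=0$
for $x\le1$, we have $z(1)=(1,0)$, and $\xi$ may take any value. Constants in this
subsection may depend on $\xi$ and $I$.

Let $\Delta=k-k_0$, with $0<|\Delta|\le k_0/2$. For $\tau>\tau_0$ we write
\begin{equation}
\label{avg}
\varphi\,e^{-2ik\tau}=\frac2\pi\,e^{-i\delta-2i\Delta\tau}+\omega(\tau),
\end{equation}
where $\omega$ is $e^{-2i\Delta\tau}$ times a function with period $\pi/k_0$ and
zero mean. The integral of $\omega$ over one period is $\mathcal{O}(\Delta)$, and
successive periods differ by the factor $e^{-2\pi i\Delta/k_0}$. Summing this
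geometric series shows that $\omega$ has a primitive which is bounded uniformly
in $\Delta$. It follows that $\beta_n\le\min\{l_n,\,C/(|\Delta|\tau_n)\}$. With
$\gamma=2$, splitting the sum at $n=1/|\Delta|$ gives, for small $\Delta$,
\begin{equation}
\label{Sres}
S(k)\le2\ln\frac1{|\Delta|}+C .
\end{equation}

\paragraph{Divergence of the band power.}
Take $\delta=0$ and $\lambda=\xi$, and let $\kappa=2\xi/\pi$. The quantity
$Z=A+iB$ never vanishes. It satisfies $Z=1$ at $\tau_0$ and
\begin{equation}
\frac{dZ}{d\tau}=\frac g\tau\,e^{-2ik\tau}Z^*
+\mathcal{O}\left(\frac{|Z|}{\tau^2}\right).
\end{equation}
Its phase $\vartheta$ therefore obeys $|d\vartheta/d\tau|\le C/\tau$. By
Eq.~(\ref{avg}),
\begin{equation}
\label{pruefer}
\frac{d\ln Z}{d\tau}=\frac\kappa\tau\,e^{-2i(\Delta\tau+\vartheta)}+J(\tau),
\qquad\int_\tau^\infty J\,d\tau_1=\mathcal{O}\left(\frac1\tau\right).
\end{equation}
Here $J=\xi\omega e^{-2i\vartheta}/\tau+\mathcal{O}(\tau^{-2})$, and the estimate
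follows by integrating by parts. It is uniform in $\Delta$ and $\tau_0$.

The shifted phase $\tilde\vartheta=\vartheta+\mathrm{Im}\int_\tau^\infty J\,d\tau_1$
satisfies
\begin{equation}
\frac{d\tilde\vartheta}{d\tau}=-\frac\kappa\tau\sin2\tilde\vartheta
+\mathcal{O}\left(|\Delta|+\tau^{-2}\right),\qquad
\tilde\vartheta(\tau_0)=\mathcal{O}(1/\tau_0).
\end{equation}
Let $T=c_0/|\Delta|$, with $\Delta$ so small that $T>\tau_0$. For $\tau\le T$, and
as long as $|\tilde\vartheta|\le\pi/4$, integration gives
\begin{equation}
|\tilde\vartheta(\tau)|+\frac{4\kappa}{\pi}\int_{\tau_0}^\tau
\frac{d\tau_1}{\tau_1}\,|\tilde\vartheta|\le C\left(\frac1{\tau_0}+c_0\right).
\end{equation}
We fix $\tau_0$ large and $c_0$ small, so that the right side is below $\pi/4$. By
continuity, the inequality then holds on all of $[\tau_0,T]$. Thus
$\int_{\tau_0}^T|\Delta\tau+\vartheta|\,d\tau/\tau$ is bounded, and the real part
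of Eq.~(\ref{pruefer}) gives $\ln|Z(T)|=\kappa\ln(T/\tau_0)+\mathcal{O}(1)$.

For $\tau>T$ we integrate the factor $e^{-2i\Delta\tau}$ by parts. This shows that
$\ln Z$ changes further by only $\mathcal{O}(1/c_0)$. Therefore, as $k\to k_0$,
\begin{equation}
\label{peak}
\ln(p_\star^2\Pp)=\frac{4\xi}{\pi}\ln\frac1{|k-k_0|}+\mathcal{O}(1).
\end{equation}
So $\|p_\star^2\Pp\|_s=\infty$ whenever $\xi\ge\pi/4s$. The series converges to
$p_\star^2\Pp$ almost everywhere, and hence cannot converge in $\|\cdot\|_s$.
Together with Eq.~(\ref{main}) and Section~\ref{power}, this proves (ii).

The series for a single band power also diverges. Let $W\ge0$ be continuous on
$I$ with $W(k_0)>0$, and choose $\tau_0$ as above for the amplitude $\pi/4$. By
Eq.~(\ref{peak}) and Fatou's lemma, $\int_IWF(k,\lambda)\,dk\to\infty$ as
$\lambda$ increases to $\pi/4$. By Abel's theorem, $\sum_n\int_IWP_n\,dk$ then
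diverges for every $\xi\ge\pi/4$.

A real modulation lasts a finite time. If Eq.~(\ref{square}) is switched off for
$\tau>\tau_{\max}$, the band power is finite. For $\xi\ge\pi/4$, however, Fatou's
lemma shows that it grows without limit with $\tau_{\max}$, whereas for
$\xi<\pi/4$ the bound (\ref{main}) does not depend on the duration.

\paragraph{Divergence of the logarithmic series.}
Now take $\delta=\pi/2$ and any $\xi>0$. Since
$\chi=\mathrm{Im}\,e^{-2ix}+\mathcal{O}(1/x)$, Eq.~(\ref{avg}) gives
\begin{equation}
X(\infty)=-\kappa\int_{\tau_0}^\infty\frac{d\tau}{\tau}\cos(2\Delta\tau)
+\mathcal{O}(1)=-\kappa\ln\frac1{|\Delta|}+\mathcal{O}(1).
\end{equation}
The last integral in Eq.~(\ref{L2}) is bounded, because $|X(x)|\le C\ln x$. Hence
\begin{equation}
\label{L2res}
L_2=2\kappa^2\ln^2\frac1{|\Delta|}+\mathcal{O}\left(\ln\frac1{|\Delta|}\right).
\end{equation}
On the other hand, $|L_1|\le C+2\xi S$, and Eq.~(\ref{U}) with $z(1)=(1,0)$ gives
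Eq.~(\ref{logbound}) for any $\xi$. By Eq.~(\ref{Sres}), both $L_1$ and the exact
$\ln(p_\star^2\Pp)$ are $\mathcal{O}(\ln(1/|\Delta|))$. The error of the second
order formula is therefore unbounded as $k\to k_0$.

Suppose that $\sum_nL_n$ converged at some $k$ near $k_0$. Then $\ln F$ would be
analytic in $|\lambda|<\xi$, vanish at the origin, and have real part at most
$C+2\xi S$. Carath\'eodory's inequality would give $|L_2|\le2(C+2\xi S)$, which
contradicts Eqs.~(\ref{Sres}) and (\ref{L2res}) for small $\Delta$. So the
logarithmic series diverges on a punctured neighbourhood of $k_0$. This
completes the proof of (iii).

\subsection{Expansion histories with bounded $\epsilon_1$}

The resonant background has unbounded $q$. For gravitational waves in Einstein
gravity, this cannot happen if $\epsilon_1=-\dot H/H^2$ stays in a range
$0\le\epsilon_1\le\epsilon_{\max}<1$, which we now assume for all $0<a<\infty$. No
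condition is placed on the derivatives of $\epsilon_1$.

We have $g=1-aH\tau$ and, with $\mathcal{N}=\ln a$,
\begin{equation}
aH\tau=\int_{\mathcal N}^\infty d\mathcal{N}_1\,
\exp\left[-\int_{\mathcal N}^{\mathcal{N}_1}(1-\epsilon_1)\,d\mathcal{N}_2\right].
\end{equation}
This lies between $1$ and $1/(1-\epsilon_{\max})$, so
\begin{equation}
-\xi\le g\le0,\qquad\xi=\frac{\epsilon_{\max}}{1-\epsilon_{\max}} .
\end{equation}
Differentiating $aH\tau$ gives $g'=-g(1-g)-(1-g)^2\epsilon_1$. Both $-g(1-g)$ and
$(1-g)^2\epsilon_1$ lie in $[0,\xi(1+\xi)]$, and hence $|\varphi'|\le1+\xi$.

We can now remove the oscillating part of Eq.~(\ref{adj}) by a transformation of
Harris--Lutz type \cite{hl}. For $x\ge1$ and $|\lambda|\le r<3/2$, let
\begin{equation}
y=z(1+\lambda G),\qquad G=\frac{\varphi}{2x}\tilde R,\qquad
\tilde R(x)=R(x-\pi/4).
\end{equation}
Since $d\tilde R/dx=2R$, we find
\begin{equation}
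\frac{dy}{dx}=z\left[-\frac{\lambda\varphi}{x}E-\frac{\lambda^2\varphi}{x}KG
+\frac{\lambda(\varphi'-\varphi)}{2x^2}\tilde R\right].
\end{equation}
The norm of the bracket is at most $rx^{-2}[3+\xi/2+r/2+r/x]$, whose integral over
$x\ge1$ is $r(6+\xi+2r)/2$. Also $\|z\|\le\|y\|/(1-r/2)$ and
$\|y(1)\|\le(1+r/2)\|z(1)\|$. So $y$ converges as $x\to\infty$, uniformly in
$\lambda$, and $z$ has the same limit. Gronwall's inequality and
Eq.~(\ref{super}) give $|F|\le M(r)$ at every $k$, where
\begin{equation}
M(r)=\left(1+\frac{4\mu^2}{9}\right)\left(1+\frac r2\right)^2
\exp\left[2\mu+\frac{2r(6+\xi+2r)}{2-r}\right].
\end{equation}
Cauchy's estimate now yields
\begin{equation}
\label{uniform}
\sup_{k>0}\left|\,p_\star^2\Pp(k)-\sum_{n=0}^NP_n(k)\right|
\le M(r)\,\frac{(\xi/r)^{N+1}}{1-\xi/r}\qquad\left(\xi<r<\frac32\right).
\end{equation}
Such an $r$ exists exactly when $\epsilon_{\max}<3/5$. Conversely, a constant
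$\epsilon_1=3/5$ gives $g=-3/2$, for which the series diverges by
Section~\ref{power}. This proves (iv).

As an example, take $\epsilon_{\max}=0.01$ and $r=0.3$. Then $M<18$, and the right
side of Eq.~(\ref{uniform}) is less than $19\,(0.034)^{N+1}$. The errors in
$p_\star^2\Pp$ at second, third and fourth order are thus below
$8\times10^{-4}$, $3\times10^{-5}$ and $10^{-6}$. These bounds hold at every $k$,
however abruptly $\epsilon_1$ changes within its range.

\end{document}
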